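\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,top=1.25in,bottom=1.25in,right=1in,left=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bull}[2]{\langle #1\mid #2\rangle}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{The optimal $\chi$-bounding function for bull-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mca{B}_t$ be the class of bull-free graphs in which every triangle-free induced subgraph is $t$-colorable. We prove that for all $t\geq 4$ and $k\geq 1$, the largest chromatic number of a graph in $\mca{B}_t$ with clique number $k$ is exactly $\sum_{i=0}^{k-1}(t-1)^{s(i)}$, where $s(i)$ is the sum of the binary digits of $i$. This is at most $k^{\log_2 t}$, with equality when $k$ is a power of two. Previously, Hajebi (2025) had placed the optimal exponent between $\frac12\log_2 t$ and $4\log_2 t+13$.

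The formula fails for $t\in\{2,3\}$. For $t=3$ we show that the answer is $\Theta(k^2/\log k)$. For $t=2$, that is, for graphs with no bull and no odd hole, we prove the upper bound $k^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\poi$ is the set of positive integers, $\log$ is the binary logarithm, and graphs are finite and simple. We write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number. A function $f$ is \textit{$\chi$-bounding} for a class of graphs if all its members $G$ satisfy $\chi(G)\leq f(\omega(G))$. The \textit{bull} consists of a triangle and two disjoint pendant edges, and a graph is \textit{bull-free} if it has no induced bull.

Bull-free graphs have no $\chi$-bounding function, as they include the triangle-free graphs of large chromatic number \cite{mycielski}. One therefore studies, for $t\in\poi$, the class $\mca{B}_t$ of bull-free graphs in which every triangle-free induced subgraph is $t$-colorable. Thomass\'e, Trotignon, and Vu\v{s}kovi\'c \cite{ttv} showed that $\mca{B}_t$ has a $\chi$-bounding function, and Chudnovsky, Cook, Davies, and Oum \cite{ccdo} found a polynomial one, of degree $O(t)$. The best general bounds we know of are the following:

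\begin{theorem}[Hajebi; 1.3 and 1.4 in \cite{hajebi}]\label{thm:hajebi}
Let $t\in \poi$. The function $k^{4\log t+13}$ is $\chi$-bounding for $\mca{B}_t$, and no polynomial of degree at most $\frac12\log t$ is.
\end{theorem}

More is known about $\mca{B}_2$, which consists of the bull-free graphs with no odd hole (a \textit{hole} is an induced cycle of length at least four):

\begin{theorem}[Chudnovsky and Sivaraman \cite{divisible}]\label{thm:divisible}
Every $G\in\mca{B}_2$ satisfies $\chi(G)\leq\binom{\omega(G)+1}{2}$.
\end{theorem}

Our main result determines the optimal $\chi$-bounding function for $\mca{B}_t$, for every $t\geq 4$ and every value of the clique number. Let $s(i)$ be the sum of the binary digits of $i$, and let
\[
f_t(k)=\sum_{i=0}^{k-1}(t-1)^{s(i)}.
\]
Thus $f_t(0)=0$ and $f_t(1)=1$, and separating even and odd $i$ gives the recurrence
\[
f_t(k)=f_t(\lceil k/2\rceil)+(t-1)f_t(\lfloor k/2\rfloor).
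\]
For example, $f_t(2)=t$, $f_t(3)=2t-1$, $f_t(4)=t^2$ and $f_t(5)=t^2+t-1$.

\begin{theorem}\label{thm:main}
For all $k,t\in\poi$ with $t\geq 4$, the maximum of $\chi(G)$ over all $G\in\mca{B}_t$ with $\omega(G)=k$ is exactly $f_t(k)$.
\end{theorem}

Since $f_t(2^m)=t^m$ and $f_t(k)\leq k^{\log t}$ (see \ref{lem:digits}), we obtain:

\begin{corollary}\label{cor:main}
For $t\geq 4$, every $G\in\mca{B}_t$ satisfies $\chi(G)\leq\omega(G)^{\log t}$. Equality is attained for every clique number that is a power of two.
\end{corollary}

The range of $t$ in \ref{thm:main} is best possible: $\mca{B}_1$ contains only edgeless graphs, the complement of a seven-cycle violates the formula for $t=2$, and the next result shows that it fails for $t=3$.

\begin{theorem}\label{thm:three}
The maximum of $\chi(G)$ over all $G\in\mca{B}_3$ with $\omega(G)\leq k$ is $\Theta(k^2/\log k)$.
\end{theorem}

So the optimal exponent is $\max\{2,\log t\}$ for all $t\geq 3$. For $t=2$ we improve \ref{thm:divisible}:

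\begin{theorem}\label{thm:two}
Every $G\in\mca{B}_2$ satisfies $\chi(G)\leq\omega(G)^{3/2}$.
\end{theorem}

We do not prove a matching lower bound for \ref{thm:two}. Note, however, that if an $n$-vertex graph has no cycle of length three or five, then its complement lies in $\mca{B}_2$ and has chromatic number at least $n/2$. A smaller exponent in \ref{thm:two} would therefore lower the exponent $3/2$ in the classical upper bound \cite{efrs} for the Ramsey number of $\{C_3,C_5\}$ versus a clique.

Like the proof of \ref{thm:hajebi}, ours starts from a theorem of Chudnovsky and Safra \cite{safra} and does not need the structure theorem for bull-free graphs. The factor four in \ref{thm:hajebi} comes from two applications of a general theorem on substitution \cite{bt}. We handle substitution without loss by assigning sets of colors to vertices. The key step is that a prime graph in $\mca{B}_t\setminus\mca{B}_3$ has a $t$-colorable induced subgraph containing at least two vertices of every maximal clique.

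Section~\ref{sec:roots} contains the structural results. The two halves of \ref{thm:main} are proved in Sections~\ref{sec:upper} and \ref{sec:lower}, and \ref{thm:three} and \ref{thm:two} in Section~\ref{sec:small}.

\section{Roots}\label{sec:roots}

Let $G$ be a graph. We identify vertex sets with the subgraphs they induce, and write $u\sim v$ if $u$ and $v$ are adjacent. Let $N_X(v)$ be the set of neighbors of $v$ in $X$, let $N_X[v]=N_X(v)\cup\{v\}$, and let $M_X(v)=X\setminus N_X[v]$; the subscript is omitted when $X=G$. A vertex $v\notin X$ is a \textit{center} for $X$ (or \textit{complete} to $X$) if $N_X(v)=X$, an \textit{anticenter} for $X$ (or \textit{anticomplete} to $X$) if $N_X(v)=\varnothing$, and \textit{mixed} on $X$ otherwise. A \textit{module} is a non-empty set on which no vertex is mixed, and $G$ is \textit{prime} if its only modules are $V(G)$ and the singletons. A graph is \textit{anticonnected} if its complement is connected, and \textit{perfect} if $\chi=\omega$ for all its induced subgraphs. We write $\bull{a,b,c}{a',b'}$ for a bull with triangle $\{a,b,c\}$ and pendant edges $aa'$ and $bb'$.

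We use the following classical facts freely.
\begin{itemize}
\item Perfection is preserved by complementation and by \textit{substitution}, that is, by replacing a vertex with a module inducing a perfect graph \cite{lovasz}. In particular, minimal imperfect graphs are prime.
\item If $Y$ is connected and anticonnected and $|Y|\geq 2$, then the maximal proper modules of $Y$, called its \textit{parts}, partition $Y$. Every \textit{transversal} (a set with one vertex from each part) is prime and has at least four vertices \cite{gallai}.
\item A graph with no induced four-vertex path is not prime unless it has at most two vertices, and each of its maximal stable sets meets each of its maximal cliques \cite{cographs}.
\end{itemize}
The first assertion below is stated in \cite{safra} for odd holes and their complements; our form is equivalent by the strong perfect graph theorem \cite{spgt}.

\begin{theorem}[Chudnovsky and Safra; 1.4 and 4.3 in \cite{safra}]\label{thm:CS}
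Let $G$ be a prime bull-free graph. Then every induced subgraph of $G$ with both a center and an anticenter is perfect. Moreover, for every vertex $v$, at least one of $N(v)$ and $M(v)$ is perfect.
\end{theorem}

We begin with two lemmas. The first is essentially statement (1) in \cite{hajebi}.

\begin{lemma}\label{lem:module}
Let $G$ be bull-free, let $Y\subseteq V(G)$, and let $x\notin Y$ be adjacent to an anticenter $x'$ for $Y$. Then every component of $N_Y(x)$ is a module of $Y$. In particular, if $Y$ is prime, then $N_Y(x)$ is stable or equal to $Y$.
\end{lemma}

\begin{proof}
If $w\in Y$ is mixed on such a component, then $w\not\sim x$, and the component has an edge $zz'$ with $w\sim z$ and $w\not\sim z'$. This gives the bull $\bull{x,z,z'}{x',w}$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $G$ be bull-free, and let $Y\subseteq V(G)$ be connected and anticonnected, with a center $y$. Let $u\not\sim y$ be mixed on $Y$, and assume that every component of $N_Y(u)$ is a module of $Y$. Then $Y$ has exactly four parts $Y_1,\ldots,Y_4$, every transversal is a path in this order, and $N_Y(u)=Y_1\cup Y_4$.
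\end{lemma}

\begin{proof}
Let $Q$ be any transversal containing a neighbor of $u$, and let $S=N_Q(u)$ and $K=Q\setminus S$. It suffices to show that $Q$ is a four-vertex path whose set of ends is $S$. Each component of $N_Y(u)$ lies within a part, so $S$ is stable. If $b,b'\in K$ are non-adjacent, then no $a\in S$ is adjacent to $b$ and not to $b'$, because of $\bull{a,y,b}{u,b'}$. So the components of the complement of $K$ are modules of $Q$, and hence $K$ is a clique.

Choose $b\in K$ with $S_1=N_S(b)$ maximal, and let $S_2=S\setminus S_1$. Both sets are non-empty, since $Q$ is connected and anticonnected. Let $a_1\in S_1$ and $a_2\in S_2$. If they have a common neighbor $b'\in K$, then by maximality $b'$ has a non-neighbor $a\in S_1$, and $\bull{b,b',a_1}{a,a_2}$ is a bull. So $N_K(a_1)$ and $N_K(a_2)$ are disjoint and non-empty. Their union is $K$, as otherwise $a_1,a_2$ and three vertices of $K$ form a bull. It follows that all vertices of $S_i$ have the same neighborhood $K_i$ in $Q$. Now $S_1,K_1,K_2,S_2$ are modules of $Q$, and so they are singletons.
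\end{proof}

We say that a bull-free graph $G$ \textit{has a root} if we can add a new vertex $c$, whose neighborhood is a non-empty stable set, so that the graph remains bull-free. In that case, let $G^*$ be obtained by adding $c$ and one more vertex $c'$ adjacent only to $c$. Since $c$ is in no triangle, $G^*$ is also bull-free.

\begin{theorem}\label{thm:root}
Every prime bull-free graph $G\notin\mca{B}_3$ has a root.
\end{theorem}

\begin{proof}
Among the triangle-free induced subgraphs of $G$ that are not $3$-colorable, let $\mca{H}$ be the set of those with the fewest vertices and, subject to this, the most edges. Let $H\in\mca{H}$. Then $H$ is connected, has minimum degree at least three, and has no homomorphism to a triangle-free induced subgraph of $G$ with fewer vertices. In particular, $N_H(b)\not\subseteq N_H(b')$ for distinct $b,b'\in H$. For $b\in H$, the graph $M_H(b)$ is not bipartite, hence is imperfect, and has the anticenter $b$. So $H$ has no center, by \ref{thm:CS}.

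\sta{\label{st:clone}For all $H\in\mca{H}$ and $x\notin H$, either $N_H(x)$ is stable or $N_H(x)=N_H[b]$ for some $b\in H$.}

Let $T$ be a component of $N_H(x)$ with $|T|\geq 2$, and let $O$ be the set of vertices of $H\setminus T$ with a neighbor in $T$. Then $O$ is non-empty and anticomplete to $x$. If $T$ is anticonnected, then \ref{lem:four} applies to every $u\in O$. So the four parts of $T$ are stable modules of $H$, hence singletons, and $H$ has a vertex of degree two, a contradiction. Thus $T$ is complete bipartite, say with sides $A$ and $B$.

Let $O_A$ and $O_B$ be the (disjoint) sets of vertices of $O$ with a neighbor in $A$ and in $B$, respectively. We may assume that $O_A\neq\varnothing$. Let $R=O_B\cup(N_H(x)\setminus T)$. Then $O_A$ is complete to $R$, since non-adjacent $p\in O_A$ and $q\in R$ would give a bull $\bull{a,b,x}{p,q}$ or $\bull{a,x,b}{p,q}$ with $a\in A$ and $b\in B$. If $R\neq\varnothing$, then sending $A$ to a vertex of $R$ and $B$ to a vertex of $O_A$ defines a homomorphism from $H$ to $H\setminus T$. So $R=\varnothing$. Then $N_H(x)=T$ and every vertex of $B$ has neighborhood $A$ in $H$, whence $|B|=1$. This proves \eqref{st:clone}.
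\medskip

For $b\in H\in\mca{H}$, let $U(H,b)$ be the set of all vertices outside $H\setminus\{b\}$ whose neighborhood in $H\setminus\{b\}$ is $N_H(b)$. Replacing $b$ with any of them gives a member of $\mca{H}$.

\sta{\label{st:stable}For all $H\in\mca{H}$ and $x\notin H$, the set $N_H(x)$ is stable.}

Otherwise, by \eqref{st:clone}, some $U=U(H,b)$ has a component with more than one vertex. Since $G$ is prime, there are an edge $yy'$ of $U$ and a vertex $u\notin U$ with $u\sim y$ and $u\not\sim y'$. We may assume that $y=b$; note that $u\notin H$. Suppose that $N_H(u)=N_H[b']$ for some $b'\in H$. Then $b'\in N_H(b)$, since $u\notin U$. In $H'=(H\setminus\{b\})\cup\{y'\}$, the neighborhood of $u$ consists of $b'$ and at least two, but not all, of the neighbors of $b'$, contrary to \eqref{st:clone}. So $N_H(u)$ is stable. For $a\in N_H(b)$ and $a'\in N_H(a)\setminus\{b\}$, we have $u\sim a'$ because of $\bull{b,a,y'}{u,a'}$. Hence sending $N_H(b)$ to $u$ defines a homomorphism from $H$ to the smaller triangle-free graph $(H\setminus N_H(b))\cup\{u\}$, a contradiction. This proves \eqref{st:stable}.
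\medskip

Fix $b\in H\in\mca{H}$. By \eqref{st:stable}, $U=U(H,b)$ is stable. Add a vertex $c$ with neighborhood $U$, and suppose that this creates a bull. Since $c$ is in no triangle, the bull has the form $\bull{u,x,x'}{c,w}$ with $u\in U$ and $w\notin U$, and we may assume that $u=b$. By \eqref{st:stable}, $x$ and $x'$ lie outside $H$ and are anticomplete to $N_H(b)$. So $w$ is adjacent to every $a\in N_H(b)$, because of $\bull{b,x,x'}{a,w}$. In particular $w\notin H$. By \eqref{st:stable}, $(H\setminus\{b\})\cup\{w\}$ is triangle-free, and it contains a spanning copy of $H$. Since $H$ has the most edges, $w\in U$, a contradiction.
\end{proof}

A \textit{centered path} is an induced four-vertex path with a center. Centered paths with an anticenter were analyzed by Chudnovsky \cite{bull1}, and the structure below resembles her ``homogeneous pairs of type zero.'' A root allows a short direct proof.

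\begin{theorem}\label{thm:path}
Let $G$ be a prime bull-free graph with a root, and let $P=p_1p_2p_3p_4$ be a centered path in $G$. Let $C(P)$ be the set of centers for $P$ and let $S(P)$ be the set of vertices mixed on $P$. Then $S(P)$ is non-empty, stable and anticomplete to $C(P)$. Every $u\in S(P)$ satisfies $N_P(u)=\{p_1,p_4\}$ and is adjacent to every anticenter for $P$ that has a neighbor in $C(P)$.
\end{theorem}

\begin{proof}
Choose a maximal set $Y$ with $P\subseteq Y\subseteq V(G)$ that is connected and anticonnected and has a center $y\in V(G)$. Let $C$, $A$ and $S$ be the sets of vertices of $G^*$ that are complete to, anticomplete to and mixed on $Y$, respectively. Then $c'\in A$ and $C\subseteq V(G)$, and $S$ meets $V(G)$ because $G$ is prime. Since $Y$ is maximal and $c$ is in no triangle, $S$ is anticomplete to $C$. If $a\in A$ has a neighbor $e\in C$, then $a$ is adjacent to every $u\in S$, as otherwise $\bull{z,e,z'}{u,a}$ is a bull for some edge $zz'$ of $Y$. Since $G^*$ is connected, it follows that some $u\in S$ has a neighbor $a\in A$. By \ref{lem:module} and \ref{lem:four}, $Y$ has four parts $Y_1,\ldots,Y_4$, and $N_Y(u)=Y_1\cup Y_4$.

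\sta{\label{st:trace}For every $w\in S$ and every transversal $Q=q_1q_2q_3q_4$, the set $N_Q(w)$ is $\varnothing$, $\{q_1,q_4\}$ or $Q$.}

Assume that $N_Q(w)\neq\varnothing$. If $w$ is mixed on $\{q_1,q_2\}$, then $w\sim q_4$, since $\{y,q_1,q_2,q_4,w\}$ is not a bull. Likewise, if $w$ is mixed on $\{q_3,q_4\}$, then $w\sim q_1$. So we are done if $N_Q(w)$ is stable, and in any case $w\sim q_i$ for some $i\in\{1,4\}$. By \ref{lem:module} we may now assume that $w\not\sim a$, and consequently $y\not\sim a$. Then $w\not\sim u$, because of $\bull{u,q_i,w}{a,y}$. As $N_Q(w)$ is not stable, we may assume by symmetry that $w\sim q_2$. Now $w\sim q_1$ because of $\bull{q_1,q_2,y}{u,w}$, then $w\sim q_3$ because of $\bull{q_1,q_2,w}{u,q_3}$, and then $w\sim q_4$ because of $\bull{q_4,q_3,y}{u,w}$. This proves \eqref{st:trace}.
\medskip

Any two of the three patterns in \eqref{st:trace} differ in at least two positions. Changing $Q$ one vertex at a time, we see that $w$ has the same pattern on all transversals. Thus $N_Y(w)=Y_1\cup Y_4$ for all $w\in S$. So each $Y_i$ is a module of $G$, and $Y=P$. Finally, a vertex of $G$ mixed on a component of $S(P)$ must be an anticenter $a'$ for $P$, and this gives a bull $\bull{w,p_1,w'}{a',p_2}$ with $w,w'\in S(P)$. So these components are modules of $G$, and $S(P)$ is stable.
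\end{proof}

A set of vertices is a \textit{skeleton} if it contains at least two vertices of every maximal clique. We first find skeletons in the absence of centered paths.

\begin{lemma}\label{lem:skeleton}
Let $G$ be a connected bull-free graph on at least two vertices with no centered path. If some vertex of $G$ is in no triangle, then $G$ has a triangle-free skeleton.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $G$ is triangle-free, then $V(G)$ will do. Otherwise there is an edge $ca$ such that $a$ is in a triangle and $c$ is not. Let $U=N(c)$, which is stable, and let $Z$ be a component of $N(a)$ with $|Z|\geq 2$. Then $Z\cap N[c]=\varnothing$. Every vertex $u$ mixed on $Z$ belongs to $U$, as otherwise $\bull{a,z,z'}{c,u}$ is a bull for some edge $zz'$ of $Z$. Moreover, for every edge $zz'$ of $Z$, one of $N_U(z)$ and $N_U(z')$ includes the other, as otherwise there is a bull $\bull{z,z',a}{u,u'}$ with $u,u'\in U$.

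Order $Z$ by non-increasing $|N_U(z)|$, and choose a stable set $I\subseteq Z$ greedily in this order. Every $z\in Z\setminus I$ then has a neighbor $z'\in I$ with $N_U(z)\subseteq N_U(z')$. So for each $u\in U$, the set $N_I(u)$ is a maximal stable set of $N_Z(u)$. Let $G'=G\setminus(Z\setminus I)$. Every vertex outside $Z$ with a neighbor in $Z$ has one in $I\subseteq N(a)$, so $G'$ is connected. By induction, it is enough to show that for every maximal clique $K$ of $G$, the clique $K'=K\cap V(G')$ is maximal in $G'$.

We may assume that $K$ meets $Z$. Let $u$ be the vertex of $K\cap U$ if there is one, and let $u=a$ otherwise. Since $K\setminus(Z\cup U)$ is complete to $Z$, the set $K\cap Z$ is a maximal clique of $N_Z(u)$. As $Z$ has no induced four-vertex path, $K$ contains a vertex $z\in I$. Suppose that $x\in V(G')$ is complete to $K'$. Then $x\notin Z$, and $x$ has a non-neighbor $z'\in K\cap Z$. So $x\in U\setminus\{a\}$, and hence $K\cap U=\varnothing$. By the maximality of $K$, some $b\in K\setminus Z$ is non-adjacent to $a$. But then $az'bx$ is an induced path with center $z$, a contradiction.
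\end{proof}

Let $J$ be the graph consisting of a five-cycle $p_0p_1p_2p_3p_4p_0$ and a vertex $y$ with neighborhood $\{p_1,p_2,p_3,p_4\}$. Note that $J$ is prime and imperfect. A vertex is \textit{deep in $G$} if it plays the role of $p_2$ or $p_3$ in an induced copy of $J$ in $G$.

\begin{theorem}\label{thm:skeleton}
Let $t\geq 3$, and let $G\in\mca{B}_t$ be a prime graph on at least four vertices with a root. Then $G$ has a skeleton that can be properly colored with $1,\ldots,\max\{t,4\}$ so that every vertex of color larger than $t$ is deep in $G$.
\end{theorem}

\begin{proof}
For each centered path $P$, fix a labeling $p_1p_2p_3p_4$ and a vertex $p_0\in S(P)$; for a path $P'$ we use primes. Let $D$ be the set of all middle vertices of centered paths. By \ref{thm:path}, these vertices are deep, and every edge incident with one of them is in a triangle. Also by \ref{thm:path}, no edge between $S(P)$ and $P$ is in a triangle. Hence $p_0,p_1,p_4\notin D$, and every triangle meeting $P$ lies in $P\cup C(P)$.

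\sta{\label{st:disjoint}Distinct centered paths $P$ and $P'$ are disjoint. If they have a common center, then they are complete or anticomplete to each other. If a middle vertex of $P$ is adjacent to a middle vertex of $P'$, then they are complete to each other.}

If they have a common center, then by \ref{thm:path} no vertex of either is mixed on the other. Suppose that they intersect. Then a center $y$ for $P'$ lies in $P\cup C(P)$. If $y\in P$, then $P'\subseteq P\cup C(P)$, and since $P'$ is anticonnected, $P'\subseteq P\setminus\{y\}$, which is impossible. So $y$ is a common center. Some $q\in P\setminus P'$ has a neighbor in $P\cap P'$, and some $q'\in P'\setminus P$ has a non-neighbor in $P\cap P'$. Then $q$ is complete to $P'$ and $q'$ is anticomplete to $P$, a contradiction. The first two assertions follow. The third holds because every neighbor of a middle vertex outside its path is a center for that path. This proves \eqref{st:disjoint}.
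\medskip

Let $G_0=G\setminus D$. If we send $p_2$ and $p_3$ to $p_1$ for every $P$, then the ends of each edge of $G$ become equal, adjacent, or a pair $\{p_1,p_4\}$, which has the common neighbor $p_0$. So $G_0$ is connected. The root $c$ has a neighbor in $G_0$: if, say, $c\sim p_2$, then $c\sim p_4$ because of $\bull{p_2,y,p_1}{c,p_4}$, where $y\in C(P)$. Applying \ref{lem:skeleton} to $G_0\cup\{c\}$ and discarding $c$, we obtain a triangle-free skeleton $X_0$ of $G_0$. It contains $p_0,p_1,p_4$ for every $P$. Let $X$ consist of $X_0$ and the vertex $p_2$ of every centered path.

\sta{\label{st:skeleton}$X$ is a skeleton of $G$.}

Let $K$ be a maximal clique of $G$. We may assume that $K$ contains a middle vertex of some $P$. Then $K$ consists of an edge of $P$, which meets $X$, and a maximal clique of $C(P)$. If $K$ also contains a middle vertex of another centered path, then we are done by \eqref{st:disjoint}. Otherwise $(K\setminus P)\cup\{p_1\}$ is a maximal clique of $G_0$, and so $K\setminus P$ meets $X_0$. This proves \eqref{st:skeleton}.
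\medskip

It remains to color $X$. Let $C_0(P)=C(P)\cap X_0$. This set is stable, being complete to $p_1$. So by \ref{thm:path}, $N_{X_0}(e)\subseteq N_{X_0}(p_0)$ for all $e\in C_0(P)$. Suppose that $C_0(P)$ meets $C_0(P')$, where $P\neq P'$. Then $p_1\not\sim p_1'$, so $P$ is anticomplete to $P'$ by \eqref{st:disjoint}. By \ref{thm:path}, $p_0\in C_0(P')$ and $p_0'\in C_0(P)$, and therefore $N_{X_0}(p_0)=N_{X_0}(p_0')$.

Take a proper $t$-coloring $\varphi_0$ of $X_0$ in which vertices with equal neighborhoods have equal colors. For $x\in X_0$, let $\rho(x)=p_0$ for some $P$ with $x\in C_0(P)$, and let $\rho(x)=x$ if there is no such $P$. Since $N_{X_0}(x)\subseteq N_{X_0}(\rho(x))$ for all $x$, the map $\rho$ is a homomorphism, and $\varphi=\varphi_0\circ\rho$ is a proper $t$-coloring of $X_0$. By the previous paragraph, all vertices of $C_0(P)$ receive the color $\alpha(P)=\varphi_0(p_0)$. Let $\beta(P)=\varphi(p_1)$.

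Give $p_2$ the smallest color outside $\{\alpha(P),\beta(P)\}$ if $\alpha(P)<\beta(P)$, and the second smallest such color otherwise. This color is at most four, and does not appear on $N_{X_0}(p_2)=C_0(P)\cup\{p_1\}$. If $p_2\sim p_2'$, then $P$ is complete to $P'$ by \eqref{st:disjoint}, so $\alpha(P)=\beta(P')\neq\beta(P)=\alpha(P')$. Hence $p_2$ and $p_2'$ receive different colors.
\end{proof}

\section{The upper bound}\label{sec:upper}

Let $G$ be a graph and let $d:V(G)\to\poi\cup\{0\}$. A \textit{$d$-coloring} assigns a set of $d(v)$ colors to each vertex $v$, with disjoint sets on adjacent vertices. Let $\chi(G,d)$ be the least number of colors in a $d$-coloring, and let $\omega(G,d)$ be the maximum of $d(K)=\sum_{v\in K}d(v)$ over all cliques $K$. These are equal when $G$ is perfect \cite{lovasz}. For a clique $K$, let $m(K)=\max_{v\in K}d(v)$ and $r(K)=d(K)-m(K)$; neither decreases when $K$ is enlarged. For $q\geq 2$, define
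\[
\Phi_q(G,d)=\max_K\big(m(K)+(q-1)r(K)\big)=\max_K\big((q-1)d(K)-(q-2)m(K)\big).
\]

A bull-free graph is \textit{tame} if the neighborhood of each vertex is perfect and each imperfect prime induced subgraph has a root. Induced subgraphs of tame graphs are tame.

\begin{lemma}\label{lem:tame}
Let $G$ be a prime bull-free graph. Then $M(v)$ is tame for every vertex $v$. If $G$ has a root, then $G$ is tame.
\end{lemma}

\begin{proof}
Neighborhoods within $M(v)$ are perfect by \ref{thm:CS}. If $G$ has a root and $y\in V(G)$, then by \ref{thm:path} every induced four-vertex path in $N(y)$ is a module of $N(y)$. So prime induced subgraphs of $N(y)$ have at most four vertices, and $N(y)$ is perfect.

Now let $H$ be an imperfect prime induced subgraph of $M(v)$ in the first case, or of $G$ in the second. In the connected bull-free graph $G$ or $G^*$, respectively, $H$ has an anticenter and no center. Hence some vertex $x$ mixed on $H$ is adjacent to an anticenter for $H$. By \ref{lem:module}, $N_H(x)$ is stable, and so $H$ has a root.
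\end{proof}

\begin{lemma}\label{lem:peel}
Let $t\geq 3$ and $t'=\max\{t,4\}$, and let $G\in\mca{B}_t$ be tame. For every $d$, there is a $d$-coloring of $G$ with at most $\Phi_{t'}(G,d)$ colors, of which at most $\Phi_t(G,d)$ appear on vertices that are not deep in $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+d(V(G))$. We may assume that $d$ is positive and that $G$ is imperfect. We may also assume that $G$ is connected, since in each component we can number the colors so that those on non-deep vertices come first.

Suppose that $G$ has a proper module $Y$ with $|Y|\geq 2$. Then $Y$ has a center, so it is perfect. Let $G'$ be obtained by deleting all of $Y$ except one vertex $y$, and let $d'$ agree with $d$ except that $d'(y)=\omega(Y,d)$. Replacing $y$ in a clique of $G'$ by a clique of $Y$ attaining $\omega(Y,d)$ keeps the sum and does not increase the maximum. So $\Phi_q(G',d')\leq\Phi_q(G,d)$ for all $q$. Color $G'$ by induction, and color $Y$ with the colors of $y$. This works because if $y$ is deep in $G'$, then every vertex of $Y$ is deep in $G$.

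So $G$ is prime, and therefore has a root. Let $X$ be the skeleton from \ref{thm:skeleton}, and obtain $d'$ from $d$ by subtracting one on $X$. For each maximal clique $K$, this lowers $d(K)$ by at least two and $m(K)$ by at most one. Hence
\[
\Phi_q(G,d')\leq\Phi_q(G,d)-2(q-1)+(q-2)=\Phi_q(G,d)-q.
\]
Take a $d'$-coloring by induction, and add the coloring of $X$ using $t'$ new colors. At most $t$ of the new colors appear on non-deep vertices, so both bounds hold.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $t\geq 4$, let $G\in\mca{B}_t$ be prime, let $d:V(G)\to\poi\cup\{0\}$, and let $v$ be a vertex with $d(v)$ maximum. If $N(v)$ is perfect, then $\chi(G,d)\leq\Phi_t(G,d)$.
\end{theorem}

\begin{proof}
If $G\notin\mca{B}_3$, then this follows from \ref{thm:root}, \ref{lem:tame} and \ref{lem:peel}. Assume that $G\in\mca{B}_3$, and write $\Phi_q=\Phi_q(G,d)$ and $j=\omega(N(v),d)$. If $K$ attains $\Phi_3$, then $m(K)+2r(K)\geq d(v)+2j$, and so $r(K)\geq j$. Thus $\Phi_3+j\leq\Phi_4\leq\Phi_t$.

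We claim that no $x\in N(v)$ is adjacent to a vertex that is deep in $M(v)$. Suppose that $x\sim p_2$ for a copy of $J$ in $M(v)$. By \ref{thm:CS} and \ref{lem:module}, $N_J(x)$ is stable. But then either $\bull{p_2,y,p_1}{x,p_4}$ or $\bull{p_4,y,p_3}{x,p_1}$ is a bull. The claim follows.

By \ref{lem:tame} and \ref{lem:peel}, we can color $M(v)$ from $\{1,\ldots,\Phi_4\}$ so that colors larger than $\Phi_3$ appear only on vertices deep in $M(v)$. Now give $v$ the colors $1,\ldots,d(v)$, and color $N(v)$ with $\Phi_3+1,\ldots,\Phi_3+j$.
\end{proof}

Next we reduce to prime graphs by means of vertex weights, much as in \cite{divisible}. Fix $t$ and a non-decreasing function $f$ with $f(0)=0$ and $f(1)=1$. For $G\in\mca{B}_t$ and $w:V(G)\to\poi$, put $d(v)=\lfloor f(w(v))\rfloor$ and $k=\omega(G,w)$. We call $(G,w)$ \textit{$f$-critical} if $\chi(G,d)>f(k)$ and $|V(G)|$ is minimum among all such pairs. If there is no $f$-critical pair, then taking $w=1$ shows that $f$ is $\chi$-bounding for $\mca{B}_t$.

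\begin{lemma}\label{lem:critical}
If $(G,w)$ is $f$-critical, then $G$ is prime, and $\chi(N(v),d)\leq f(k-w(v))$ for every vertex $v$.
\end{lemma}

\begin{proof}
By minimality, $\chi(Y,d)\leq f(\omega(Y,w))$ for every $Y\subsetneq V(G)$, which gives the second assertion. If $Y$ is a proper module with $|Y|\geq 2$, replace it with one of its vertices, of weight $\omega(Y,w)$. This preserves $k$, so the smaller pair can be colored with at most $f(k)$ colors. The colors of the retained vertex suffice for $Y$, a contradiction.
\end{proof}

We also need some estimates for $f_t$. Sums and recurrences of this type have been studied extensively (see \cite{hjt}); we prove what we use.

\begin{lemma}\label{lem:digits}
Let $t\geq 4$, $f=f_t$ and $\gamma=\log t$. The following hold for integers $x,y,k\geq 0$.
\begin{enumerate}
\item[(a)] If $x\geq y$, then $f(x+y)\geq f(x)+(t-1)f(y)$.
\item[(b)] $\frac{8}{3t}k^\gamma\leq f(k)\leq k^\gamma$.
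\item[(c)] If $k\geq 1$ and $x\leq k/2$, then $f(x)\leq\min\{\frac14,\frac32(x/k)^2\}f(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) by induction on $x+y$. Equality holds if $y=0$ or $x=y$, so let $x>y\geq 1$. If $x$ or $y$ is even, apply the inductive hypothesis to $(\lceil x/2\rceil,\lceil y/2\rceil)$ and $(\lfloor x/2\rfloor,\lfloor y/2\rfloor)$ and use the recurrence. If $x=2p+1$ and $y=2q+1$, then $p\geq q+1$ and
\begin{align*}
f(x+y)=tf(p+q+1)&\geq f(p)+(t-1)f(q+1)+(t-1)\big(f(p+1)+(t-1)f(q)\big)\\
&=f(p)+(t-1)f(p+1)+(t-1)f(y)\\
&\geq f(x)+(t-1)f(y).
\end{align*}

We prove (b) by induction on $k$. Write $k=p+r$, where $p$ is a power of two and $0\leq r<p$. By definition, $f(k)=p^\gamma+(t-1)f(r)$. The upper bound follows from $(p+r)^\gamma-p^\gamma\geq(2r)^\gamma-r^\gamma=(t-1)r^\gamma$. For the lower bound, let $a=p^{\gamma/2}$ and $b=r^{\gamma/2}$. By induction $(t-1)f(r)\geq 2b^2$. Since $\gamma\geq 2$ and $(a-2b)^2\geq 0$,
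\[
\frac{k^\gamma}{t}=\Big(\frac{p+r}{2}\Big)^\gamma\leq\Big(\frac{a+b}{2}\Big)^2\leq\frac38(a^2+2b^2)\leq\frac38f(k).
\]

For (c), we have $f(k)\geq f(2x)\geq 4f(x)$, and (b) gives $f(x)/f(k)\leq\frac38(2x/k)^\gamma\leq\frac38(2x/k)^2$.
\end{proof}

We can now prove the first half of our main result:

\begin{proof}[Proof of the upper bound in \ref{thm:main}]
Let $f=f_t$, and suppose that $(G,w)$ is $f$-critical, with $d$ and $k$ as above. By \ref{lem:critical}, $G$ is prime. Let $v$ be a vertex of maximum weight. Adding the vertices of a clique in non-increasing order of weight and using \ref{lem:digits}(a), we find that $\Phi_t(G,d)\leq f(k)$. So $N(v)$ is imperfect by \ref{thm:linear}, and $G\setminus N(v)$ is perfect by \ref{thm:CS}.

\sta{\label{st:light}We have $w(v)\leq k/2$.}

Suppose not. By \ref{lem:critical}, $\chi(G,d)\leq d(K)+f(k-w(v))$ for some clique $K$. Let $x$ be the largest weight in $K$. If $x\geq k/2$, then by \ref{lem:digits}(a), $\chi(G,d)\leq f(x)+2f(k-x)\leq f(k)$. If $x<k/2$, then by \ref{lem:digits}(c), $d(K)\leq\frac34f(k)$ and $f(k-w(v))\leq\frac14f(k)$. Both cases contradict criticality. This proves \eqref{st:light}.
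\medskip

Let $\xi(u)=\min\{w(u)/k,5/12\}$ for $u\in V(G)$. Since $\frac32(\frac5{12})^2>\frac14$, it follows from \eqref{st:light} and \ref{lem:digits}(c) that $d(u)\leq\frac32\xi(u)^2f(k)$.

Let $G_1=G$ and $v_1=v$. Given $G_i$ and $v_i$, let $G_{i+1}=N_{G_i}(v_i)$, and unless $G_{i+1}$ is empty, let $v_{i+1}$ be a vertex of maximum weight in it. The sets $P_i=G_i\setminus G_{i+1}$ partition $V(G)$. They are all perfect by \ref{thm:CS}, since for $i\geq 2$ the set $P_i\setminus\{v_i\}$ has the center $v$ and the anticenter $v_i$. Let $h_i$ be the maximum of $\sum_{u\in K}\xi(u)^2$ over all cliques $K$ of $P_i$. Then $\chi(G,d)\leq\frac32f(k)\sum_ih_i$, and it remains to show that $\sum_ih_i\leq\frac23$.

Let $x_i=\xi(v_i)$, $x=x_1$ and $\sigma_i=x_1+\cdots+x_i\leq 1$. Every clique $K$ of $P_i$ is complete to the clique $\{v_1,\ldots,v_{i-1}\}$, so $\xi(K)\leq 1-\sigma_{i-1}$. Therefore
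\[
h_i\leq x_i(1-\sigma_{i-1})=\tfrac12\big((1-\sigma_{i-1})^2-(1-\sigma_i)^2+x_i^2\big),
\]
and so $\sum_{i\geq 2}h_i\leq\frac12\big((1-x)^2+x(1-x)\big)=\frac12(1-x)$. If $x\leq\frac13$, then $\sum_ih_i\leq x+\frac12(1-x)\leq\frac23$. If $\frac13<x\leq\frac5{12}$, then $h_1\leq 2x^2+(1-2x)^2$ by convexity, and
\[
\sum_ih_i\leq 2x^2+(1-2x)^2+\tfrac12(1-x)=\tfrac23+6\big(x-\tfrac13\big)\big(x-\tfrac5{12}\big)\leq\tfrac23.
\]
Hence $\chi(G,d)\leq f(k)$, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

As in \cite{cpst,hajebi}, we substitute repeatedly into triangle-free graphs. To lose nothing at each step, we use the product of a complete graph with a triangle-free graph of large chromatic number, together with a pigeonhole argument familiar from the study of such products \cite{es}.

\begin{proof}[Proof of the lower bound in \ref{thm:main}]
We construct $G_k\in\mca{B}_t$ with $\omega(G_k)=k$ and $\chi(G_k)\geq f_t(k)$. Let $G_1$ be a single vertex. For $k\geq 2$, let $n=f_t(k)$, and let $R$ be a triangle-free graph with $\chi(R)>2^{tn}$ \cite{mycielski}. Let $H$ be the graph on $V(R)\times\{1,\ldots,t\}$ in which $(x,i)\sim(y,j)$ if and only if $x\sim y$ and $i\neq j$. Then $H$ is triangle-free and $t$-colorable. Obtain $G_k$ from $H$ by substituting for each $(x,i)$ a copy $Y(x,i)$ of $G_{\lceil k/2\rceil}$ if $i=1$, and of $G_{\lfloor k/2\rfloor}$ otherwise.

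A clique meets at most two copies, and these have different second coordinates; so $\omega(G_k)=k$. Since the bull is prime, $G_k$ is bull-free. A connected triangle-free induced subgraph of $G_k$ either lies in one copy, or meets every copy in a stable set and so has a homomorphism to $H$. In both cases it is $t$-colorable. Thus $G_k\in\mca{B}_t$.

Consider a proper coloring of $G_k$ with colors from $\{1,\ldots,n\}$. Label each $x\in V(R)$ with the tuple $(S_1,\ldots,S_t)$, where $S_i$ is the set of colors used on $Y(x,i)$. There are at most $2^{tn}$ labels, so some adjacent $x,y\in V(R)$ have the same label. For $i\neq j$, the copy $Y(x,i)$ is complete to $Y(y,j)$, and so $S_i\cap S_j=\varnothing$. The coloring therefore uses at least $f_t(\lceil k/2\rceil)+(t-1)f_t(\lfloor k/2\rfloor)=n$ colors.
\end{proof}

\section{The two remaining cases}\label{sec:small}

For \ref{thm:three} we need a weighted form of Shearer's bound for triangle-free graphs:

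\begin{theorem}[Martinsson and Steiner; 2.1 in \cite{ms}]\label{thm:MS}
There is a decreasing function $g:[0,\infty)\to(0,1]$, with $g(z)=(1-o(1))(\ln z)/z$ as $z\to\infty$, such that every triangle-free graph with positive vertex weights $\eta$ has a random stable set containing each vertex $v$ with probability at least $g(\eta(N(v))/\eta(v))$.
\end{theorem}

\begin{corollary}\label{cor:MS}
There is a constant $\lambda$ such that if a triangle-free graph has positive vertex weights $\eta$ and no stable set of weight more than one, then $\sum_v\eta(v)^2\ln(e/\eta(v))\leq\lambda$.
\end{corollary}

\begin{proof}
Neighborhoods are stable, so taking the expected weight of the stable set in \ref{thm:MS} gives $\sum_v\eta(v)g(1/\eta(v))\leq 1$. Choose $\lambda$ with $\lambda g(z)\geq\ln(ez)/z$ for all $z\geq 1$.
\end{proof}

The next lemma is the layering argument of \cite{hajebi}, started from a root.

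\begin{lemma}\label{lem:layers}
The vertex set of a tame graph $G$ is the union of two disjoint sets, each inducing a graph obtained from a triangle-free graph by substituting perfect graphs for its vertices.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and imperfect. Proper modules then have a center and are perfect, so by induction we may assume that $G$ is prime, and thus has a root. Let $L_r$ be the set of vertices at distance $r$ from $c'$ in $G^*$. We split $V(G)$ according to the parity of $r$. Let $Z$ be an imperfect component of some $L_r$; then $r\geq 3$. Since neighborhoods in $G$ are perfect, $Z$ is anticonnected and its parts are perfect. So a transversal $Q$ is imperfect and has no center. It suffices to show that $Q$ is triangle-free.

Suppose that $\{u_1,u_2,u_3\}$ is a triangle in $Q$, and let $x_i\in L_{r-1}$ be a neighbor of $u_i$. By \ref{lem:module}, each $N_Q(x_i)$ is stable, and as $G^*$ is bull-free, $\{x_1,x_2,x_3\}$ is a triangle. These six vertices induce a prime graph. So by \ref{lem:module}, a neighbor $y\in L_{r-2}$ of $x_1$ is adjacent to neither $x_2$ nor $x_3$. Now $\bull{x_1,x_2,x_3}{y,u_2}$ is a bull, a contradiction.
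\end{proof}

\begin{proof}[Proof of \ref{thm:three}]
By a theorem of Kim \cite{kim}, there are graphs on $\Omega(k^2/\log k)$ vertices with clique number at most $k$ and no stable set of size three. They are bull-free, and their triangle-free induced subgraphs have at most five vertices. So they lie in $\mca{B}_3$, and the lower bound follows.

For the upper bound, let $\eps>0$ be a sufficiently small absolute constant, and let $f(z)=z^2/\max\{1,\eps\ln z\}$, with $f(0)=0$. Suppose that $(G,w)$ is $f$-critical for $t=3$, with $d$ and $k$ as before. Let $L=f(k)$ and $\xi=w/k$, let $v$ be a vertex of maximum weight, and let $x=\xi(v)$. For $0<z\leq 1$ we have
\[
z^2\leq f(zk)/L\leq z^2\big(1+\eps\ln(1/z)\big)\leq z\big(z+\eps(1-z)\big).\tag{$*$}
\]

\sta{\label{st:imperfect}$N(v)$ is imperfect.}

Suppose that it is perfect. For a clique $K$, let $u_K$ be a vertex of maximum weight in $K$, and let $\xi_1\geq\xi_2$ be the two largest values of $\xi$ on $K$, counted with multiplicity (and $\xi_2=0$ if $|K|=1$). By $(*)$,
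\begin{align*}
d(u_K)+3d(K\setminus\{u_K\})&\leq\big(\xi_1^2+(3\xi_2+4\eps)(1-\xi_1)\big)L\\
&\leq L-(1-\xi_1)(1-2\xi_2-4\eps)L.\tag{$**$}
\end{align*}
If $k\leq e^{1/\eps}$, then $d=w^2$ and $(**)$ holds with $0$ in place of $\eps$. In that case, and also if $x\leq\frac9{20}$, we obtain $\Phi_4(G,d)\leq L$, contrary to \ref{thm:linear}. So $L\geq 1/\eps$ and $x>\frac9{20}$. Let $n=\lceil 4\eps L\rceil\leq 5\eps L$.

Let $X=\{u:\xi(u)>\frac25\}$. Let $X'=\{u:\xi(u)>\frac35\}$ if $x>\frac23$, and let $X'=\varnothing$ otherwise. Then $X$ is triangle-free, hence $3$-colorable, and the vertices of $X'$ are isolated in $X$. So with $3n$ colors in total, we can give $n$ colors to each vertex of $X\setminus X'$ and $3n$ to each vertex of $X'$. Obtain $d'$ from $d$ by subtracting these amounts. By $(*)$, $|d'(u)-\xi(u)^2L|\leq 16\eps L$ for all $u$. A vertex $u$ that received fewer colors than $v$ has $\xi(u)\leq x-\frac1{20}$. So for small $\eps$, the function $d'$ is non-negative and is maximized at $v$.

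We claim that $d'(u_K)+3d'(K\setminus\{u_K\})\leq L-3n$ for every clique $K$. If $\xi_2>\frac25$, then $(**)$ bounds this quantity by $(1+4\eps)L-4n\leq L-3n$. If $\xi_2\leq\frac25$ and $\xi_1>\frac23$, then the right side of $(**)$ is at most $L$, and $u_K\in X'$. Otherwise the right side of $(**)$ is at most $L-\frac13(\frac15-4\eps)L\leq L-3n$. The claim follows, and so $\Phi_4(G,d')\leq L-3n$. By \ref{thm:linear}, $\chi(G,d)\leq\chi(G,d')+3n\leq L$, a contradiction. This proves \eqref{st:imperfect}.
\medskip

By \ref{thm:CS}, $G\setminus N(v)$ is perfect, so by $(*)$ it needs at most $(x+\eps(1-x))L$ colors. By \ref{lem:critical} and $(*)$,
\[
1<\chi(G,d)/L\leq x+\eps(1-x)+(1-x)(1-x+\eps x)\leq 1-(1-x)(x-2\eps).
\]
Hence $x<2\eps$, and $d(u)\leq 3\eps\xi(u)L$ for all $u$.

The complement of $G$ is prime and bull-free, so by \ref{lem:tame} the complement of $N(v)$ is tame. Let $A$ be one of the two sets provided by \ref{lem:layers}. Then $A$ is partitioned into perfect modules $Y_1,\ldots,Y_m$ of $A$, no three of which are pairwise anticomplete in $G$. Let $\eta_i=\omega(Y_i,w)/k$. Applying \ref{cor:MS} to the graph of anticomplete pairs gives $\sum_i\eta_i^2\ln(e/\eta_i)\leq\lambda$. By criticality and $(*)$, and since $Y_i$ is perfect,
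\[
\chi(Y_i,d)/L\leq\min\big\{\eta_i^2(1+\eps\ln(1/\eta_i)),\,3\eps\eta_i\big\}\leq\delta\eta_i^2\ln(e/\eta_i),
\]
where $\delta=3\sqrt\eps+1/\ln(e/\sqrt\eps)$; here we use the first term if $\eta_i\leq\sqrt\eps$ and the second otherwise. Thus $\chi(A,d)\leq\delta\lambda L$. Since $\delta\to 0$ as $\eps\to 0$, we conclude that $\chi(G,d)\leq(3\eps+2\delta\lambda)L\leq L$, a contradiction.
\end{proof}

For the last case we use:

\begin{theorem}[Chudnovsky and Sivaraman; 3.4 in \cite{divisible}]\label{thm:oddhole}
If $G\in\mca{B}_2$ is prime, then $M(v)$ is perfect for every vertex $v$.
\end{theorem}

\begin{proof}[Proof of \ref{thm:two}]
Let $f(z)=z^{3/2}$, and suppose that $(G,w)$ is $f$-critical for $t=2$, with $d$ and $k$ as before. Let $v$ be a vertex of maximum weight $W$, and let $I$ be a (possibly empty) clique of $M(v)$ of maximum weight $a$. Let $Z$ consist of $I$ and all vertices with a non-neighbor in $I$.

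\sta{\label{st:perfect}$Z$ is perfect.}

Suppose not. For this claim, adjacency refers to the complement of $G$, which is bull-free and has no hole of length five. By the strong perfect graph theorem \cite{spgt}, $Z$ contains an odd hole $C$ of length at least seven. Choose $C$ with as many vertices in $N[v]$ as possible. By \ref{thm:oddhole}, $C$ has no center.

Let $x\notin C$ be such that $N_C(x)$ is not stable, and number $C$ cyclically so that $x\sim c_1,c_2$ and $x\not\sim c_0$. Then $x\sim c_3$ because of $\bull{c_1,c_2,x}{c_0,c_3}$, and $N_C(x)\subseteq\{c_{-1},c_1,c_2,c_3\}$ because of the bulls $\bull{c_1,x,c_2}{c_0,c_j}$. In particular $x\not\sim c_4$, and symmetrically $N_C(x)\subseteq\{c_1,c_2,c_3,c_5\}$. So $N_C(x)$ consists of three consecutive vertices.

It follows that $C\cap N[v]$ is stable or consists of three consecutive vertices, so some edge $bb'$ of $C$ is disjoint from $N[v]$. Both $b$ and $b'$ have a neighbor in the stable set $I\subseteq N(v)$. Since there is no hole of length five, some $x\in I$ is adjacent to both. But then $x$ can replace one of $b,b'$ in $C$, contrary to the choice of $C$. This proves \eqref{st:perfect}.
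\medskip

If $a\leq\sqrt{Wk}$, then the perfect graph $G\setminus N(v)$ needs at most $\max\{W^{3/2},a\sqrt W\}\leq W\sqrt k$ colors, and $N(v)$ needs at most $(k-W)^{3/2}\leq(k-W)\sqrt k$. If $a>\sqrt{Wk}$, then by \eqref{st:perfect}, $Z$ needs at most $k\sqrt W\leq a\sqrt k$ colors, while $G\setminus Z$ is complete to $I$ and so by criticality needs at most $(k-a)^{3/2}\leq(k-a)\sqrt k$. In both cases $\chi(G,d)\leq k^{3/2}$, a contradiction.
\end{proof}

\end{document}
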